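# Tilting modules for the blob algebra by restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazi, Martin and Parker determined the indecomposable tilting modules of the doubly critical blob algebra in characteristic zero. Their proof rests on a long calculation with KLR diagrams and Jones–Wenzl projectors. We give a short proof of their full theorem, including singular weights and gradings, with no calculation inside the algebra. The main step uses restriction from $B_{n+1}$ to $B_n$ to obtain two inequalities between Weyl multiplicities. These force every multiplicity in a maximal tilting module to be one.

## 1. Introduction

### The theorem

Let $\Bbbk$ be a field of characteristic zero. Fix $e\ge4$ and $\kappa=(\kappa_1,\kappa_2)\in(\mathbb Z/e\mathbb Z)^2$ with $\kappa_1-\kappa_2\equiv a \pmod e$, where $2\le a\le e-2$. Let $B_n=B_n^\kappa$ be the graded doubly critical blob algebra of [HMP, Definition 1.1].

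When $\Bbbk$ contains a suitable root of unity $q$, with $q^2$ of order $e$, this is the blob algebra of Martin and Saleur [MS] by [PR]. It is then generated by a blob generator $U_0$ and Temperley–Lieb generators $U_1,\dots,U_{n-1}$, with $U_i^2=-(q+q^{-1})U_i$ for $i\geq1$. Every property of $B_n$ that we use is listed in Section 2.

The weights of $B_n$ form the set $\Lambda_n=\{-n,-n+2,\dots,n\}$. For $\lambda\in\Lambda_n$, write $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ for the simple, Weyl and dual Weyl modules. Write $P(\lambda)$, $I(\lambda)$, $T(\lambda)$ for the indecomposable projective, injective and tilting modules. We add a subscript $n$ when needed. Grade shifts are given by $X\langle k\rangle^j=X^{j-k}$, and in a graded multiplicity the shift $\langle k\rangle$ contributes $v^k$.

Call the integers in $a+e\mathbb Z$ *walls*, and all other integers *regular*. Two integers are *linked* if they lie in the same orbit of the infinite dihedral group $W$ generated by the reflections in the walls. The *length* $\ell(\lambda)$ is the number of walls strictly between $0$ and $\lambda$. Put
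$$\mu\prec\lambda\quad\Longleftrightarrow\quad \mu\text{ and }\lambda\text{ are linked and }\ell(\mu)>\ell(\lambda).$$
The linkage class of $\lambda$ meets $A=\{a-e,\dots,a\}$ in a single point $\bar\lambda$, which is its greatest element.

For a set of weights $\pi$, let $O_\pi(X)$ be the largest submodule of $X$ whose composition factors all have weights in $\pi$. We write $O_{\preceq\lambda}$ when $\pi=\{\mu:\mu\preceq\lambda\}$.

**Theorem** (Hazi–Martin–Parker). *Let $\lambda\in\Lambda_n$.*

**(a)** *For $\mu\in\Lambda_n$,*
$$(T(\lambda):\Delta(\mu))_v=\begin{cases}v^{\ell(\lambda)-\ell(\mu)}&\text{if }\mu\preceq\lambda,\\0&\text{otherwise.}\end{cases}$$

**(b)** $T(\lambda)\cong O_{\preceq\lambda}(T(\bar\lambda))\langle-\ell(\lambda)\rangle$.

**(c)** *Let $\alpha$ be minimal among the weights in $\Lambda_n$ linked to $\lambda$, and put $d=\ell(\alpha)$. If $\alpha$ is the only such minimal weight, then $T(\bar\lambda)\cong P(\alpha)\langle-d\rangle$. If there is a second one, $\alpha'$, then $T(\bar\lambda)$ is the unique non-split extension*
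$$0\to P(\alpha)\langle-d\rangle\to T(\bar\lambda)\to\Delta(\alpha')\langle-d\rangle\to0 .$$

For regular weights, (a) says that the multiplicities are the inverse Kazhdan–Lusztig polynomials of type $\tilde A_1$, evaluated at $v^{-1}$.

*Remark on the order.* In [HMP, §1.3] weights are ordered by decreasing absolute value, which refines $\preceq$. Their main theorem is to be read with $\preceq$, as the description of paired weights in [HMP, §5.1] shows. The distinction matters. For $e=4$, $a=2$, $n=5$, the linked weights $3$ and $-5$ both have length one, and $L(-5)$ does not occur in $T(3)=L(3)$.

### Previous work

Martin and Woodcock [MW] found the decomposition numbers and the structure of the Weyl modules. Plaza and Ryom-Hansen [PR] constructed the grading, and Plaza [P] found the graded decomposition numbers. Martin and Ryom-Hansen [MR] constructed a full tilting module. Indecomposable tilting modules were studied from a physical viewpoint in [GJSV].

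The only complete proof of the theorem that I know is the one in [HMP]. Its core, §§3–4 there, computes the socle of a singular projective module. This uses factorisations of KLR basis elements, a Temperley–Lieb subalgebra from [LP], a series of diagram identities, and the non-vanishing of a coefficient of a Jones–Wenzl projector. The result is then transferred to regular weights, and an inductive Ext calculation gives (c).

### What is new

The contribution of this paper is the proof. It reverses the order of the argument in [HMP]: we find the multiplicities first, by counting, and the module structure follows formally. The main new steps are Propositions 2 and 3.

We use only general quasi-hereditary theory, the tower structure of the algebras $B_n$, and their decomposition numbers. All three predate [HMP] and are also inputs there. We do not use KLR relations, Jones–Wenzl projectors, or the later comparison with Soergel bimodules [BCH]. Unlike [HMP], we also do not need the socles of Weyl modules from [MW].

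Restriction plays the role of a translation functor. The idea of comparing tilting characters by translating onto and off walls is classical in Lie theory; see, for example, [S].

## 2. Standard facts

Modules are finite-dimensional, and $\operatorname{Hom}$ means all homomorphisms, not only those of degree zero. Gradings play no role until Section 6.

### Weights

The following are elementary.

**(W1)** A linkage class in $\mathbb Z$ has one or two elements of each length. A class of walls has exactly one of each length, so it is a chain.

**(W2)** If $\mu\prec\lambda$, then $|\mu|>|\lambda|$. Indeed, if the lengths differ by one, then $\lambda$ is the reflection of $\mu$ in a wall strictly between $0$ and $\mu$. As $W$ preserves parity, $\Lambda_n$ is closed upwards under $\preceq$.

**(W3)** The integers $\mu-1$ and $\mu+1$ are linked if and only if $\mu$ is a wall.

### Decomposition numbers

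The algebra $B_n$ is graded cellular and quasi-hereditary [MW, PR]. It has a duality that fixes $L(\lambda)$, exchanges $\Delta(\lambda)$ with $\nabla(\lambda)$, exchanges $P(\lambda)$ with $I(\lambda)$, and reverses shifts. By [MW] and [P, Theorems 5.11 and 5.14],
$$[\Delta(\lambda):L(\mu)]_v=\begin{cases}v^{\ell(\mu)-\ell(\lambda)}&\text{if }\mu\preceq\lambda,\\0&\text{otherwise.}\end{cases}\tag{D}$$

### Quasi-hereditary algebras

For the following facts see [R] and [Do, Appendix].

**(Q1)** $(P(\mu):\Delta(\lambda))=(I(\mu):\nabla(\lambda))=[\Delta(\lambda):L(\mu)]$. Together with (D), this shows that $B_n$ is quasi-hereditary for the order $\preceq$, with the same Weyl modules.

**(Q2)** If $X$ is $\Delta$-filtered and $Y$ is $\nabla$-filtered, then $\operatorname{Ext}^1(X,Y)=0$ and $\dim\operatorname{Hom}(\Delta(\mu),Y)=(Y:\nabla(\mu))$. For graded $Y$, the maps of degree $k$ count the factors $\nabla(\mu)\langle k\rangle$.

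**(Q3)** Suppose $\pi$ is closed downwards and $Y$ is $\nabla$-filtered. Then $O_\pi(Y)$ is filtered by the factors $\nabla(\mu)$ of $Y$ with $\mu\in\pi$, and $Y/O_\pi(Y)$ is filtered by the remaining factors.

**(Q4)** The tilting modules, meaning those with both kinds of filtration, are the direct sums of the $T(\lambda)$. The module $T(\lambda)$ is self-dual. It contains $\Delta(\lambda)$, with quotient filtered by modules $\Delta(\mu)$ with $\mu\prec\lambda$. The same holds with gradings, normalised so that the submodule $\Delta(\lambda)$ is unshifted.

We note two immediate consequences.

**(Q5)** Let $X$ be tilting, with no factor $\Delta(\nu)$ for any $\nu\succ\lambda$. Then $T(\lambda)$ occurs exactly $(X:\Delta(\lambda))$ times as a summand of $X$. Indeed, by (Q4), no other summand can contribute a factor $\Delta(\lambda)$.

**(Q6)** If $\mu\prec\lambda$ and $\ell(\mu)=\ell(\lambda)+1$, then $\operatorname{Hom}(\Delta(\mu),\Delta(\lambda))\ne0$. Indeed, by (D), $\mu$ is maximal among the weights of the composition factors of $\operatorname{rad}\Delta(\lambda)$. So there is a nonzero map $P(\mu)\to\operatorname{rad}\Delta(\lambda)$, and it factors through $\Delta(\mu)$.

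### The tower

Assume for now that $q\in\Bbbk$. We remove this assumption in Proposition 5.

Let $\operatorname{res}$ denote restriction along $B_n\subset B_{n+1}$, and let $\operatorname{ind}$ be its left adjoint. For $n\geq 1$, the idempotent $\epsilon=-U_n/(q+q^{-1})$ satisfies $\epsilon B_{n+1}\epsilon\cong B_{n-1}$. It defines an exact functor $F:X\mapsto\epsilon X$ from $B_{n+1}$-modules to $B_{n-1}$-modules.

The following are standard properties of this tower; see [MW], [MR] and [CMPX, §1]. Fact (T2) is a general property of idempotent truncation of quasi-hereditary algebras [Do, §§A3–A4].

**(T1)** The module $\operatorname{res}\Delta_{n+1}(\mu)$ has a filtration with factors $\Delta_n(\mu-1)$ and $\Delta_n(\mu+1)$, omitting any weight outside $\Lambda_n$. Dually, the same holds for $\nabla$. In particular, restriction preserves tilting modules.

**(T2)** The functor $F$ sends $\Delta_{n+1}(\mu)$ to $\Delta_{n-1}(\mu)$ and $T_{n+1}(\mu)$ to $T_{n-1}(\mu)$, where both are read as zero if $\mu\notin\Lambda_{n-1}$. If $X$ is $\Delta$-filtered and $Y$ is $\nabla$-filtered, then $\operatorname{Hom}(X,Y)\to\operatorname{Hom}(FX,FY)$ is surjective.

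**(T3)** Induction preserves $\Delta$-filtered modules, and $F\circ\operatorname{ind}\cong\operatorname{res}$ as functors from $B_n$-modules to $B_{n-1}$-modules.

## 3. The maximal tilting modules

Put
$$t(\lambda,\mu)=(T_n(\lambda):\Delta_n(\mu))=\dim\operatorname{Hom}(\Delta_n(\mu),T_n(\lambda)).$$
The two expressions agree by (Q2) and self-duality. By (T2), this number does not depend on the choice of $n$ with $\lambda,\mu\in\Lambda_n$. We have $t(\lambda,\lambda)=1$, and $t(\lambda,\mu)=0$ unless $\mu\preceq\lambda$.

By (T1), the multiplicity of $\Delta_n(\mu)$ in the tilting module $\operatorname{res}T_{n+1}(\sigma)$ is
$$r(\sigma,\mu)=t(\sigma,\mu-1)+t(\sigma,\mu+1).$$

**Lemma 1.** *Let $\sigma=\lambda\pm1$, and suppose that $\lambda\in A$ or $|\sigma|>|\lambda|$. Then for all $\mu$ linked to $\lambda$,*
$$r(\sigma,\lambda)\,t(\lambda,\mu)\le r(\sigma,\mu).$$

*Proof.* We claim that $r(\sigma,\nu)=0$ for every $\nu\succ\lambda$. If $\lambda\in A$, there is no such $\nu$. Otherwise (W2) gives $|\nu\pm1|\le|\lambda|<|\sigma|$, so $\nu\pm1\not\preceq\sigma$.

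Take $n$ large, of the same parity as $\lambda$. By (Q5), $T_n(\lambda)$ occurs $r(\sigma,\lambda)$ times as a summand of $\operatorname{res}T_{n+1}(\sigma)$. Now compare the multiplicities of $\Delta_n(\mu)$. ∎

**Proposition 2.** *For every integer $\mu$ we have $t(\bar\mu,\mu)=1$.*

*Proof.* Put $f(\mu)=t(\bar\mu,\mu)$. Since $W$ acts by isometries, each neighbour of $\mu$ is linked to a neighbour of $\bar\mu$. We apply Lemma 1 with $\lambda=\bar\mu$.

Suppose $\mu$ is regular, and let $\nu$ be either of its neighbours. Both neighbours of $\bar\mu$ lie in $A$, so one of them is $\sigma=\bar\nu$. We have $r(\sigma,\bar\mu)\ge t(\sigma,\sigma)=1$, and $r(\sigma,\mu)=f(\nu)$ by (W3). Hence
$$f(\mu)\le f(\mu-1)\quad\text{and}\quad f(\mu)\le f(\mu+1)\qquad(\mu\text{ regular}).\tag{1}$$

Suppose $\mu$ is a wall, and let $\sigma$ be the neighbour of $\bar\mu$ that lies in $A$. The other neighbour of $\bar\mu$ is linked to $\sigma$ and has length one. So $r(\sigma,\bar\mu)\ge2$, by (Q6) and the inclusion $\Delta(\sigma)\subset T(\sigma)$. Both neighbours of $\mu$ are linked to $\sigma$. Hence
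$$2f(\mu)\le f(\mu-1)+f(\mu+1)\qquad(\mu\text{ a wall}).\tag{2}$$

By (1), $f$ takes equal values at adjacent regular integers. If $\mu$ is a wall, its neighbours are regular, so (1) gives $f(\mu\pm1)\le f(\mu)$. Then (2) forces equality in both. Thus $f$ is constant, and $f(0)=t(0,0)=1$. ∎

## 4. Weyl modules embed in them

Let
$$M_n=\bigoplus_{\lambda\in A\cap\Lambda_n}T_n(\lambda).$$
By Proposition 2, every Weyl module of $B_n$ occurs exactly once in a Weyl filtration of $M_n$. By (T1), each occurs exactly twice in $\operatorname{res}M_{n+1}$. So (Q5) shows that $M_n\oplus M_n$ is a summand of $\operatorname{res}M_{n+1}$, and this summand accounts for all the Weyl factors. Together with (T2), this gives
$$\operatorname{res}M_{n+1}\cong M_n\oplus M_n,\qquad FM_{n+1}\cong M_{n-1}.\tag{3}$$

**Proposition 3.** *If $Y$ is a $\Delta$-filtered $B_n$-module, then the intersection of the kernels of all maps $Y\to M_n$ is zero.*

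*Proof.* We use induction on $n$. The case $B_0=M_0=\Bbbk$ is clear. Let $n\ge1$, and let $i:K\to Y$ be the inclusion of the intersection of the kernels.

By (3), every map $Y\to\operatorname{res}M_{n+1}$ vanishes on $K$. By adjunction,
$$h\circ\operatorname{ind}(i)=0\qquad\text{for every }h:\operatorname{ind}Y\to M_{n+1}.$$
Apply $F$. By (T3) and (3), $Fh$ is a map $\operatorname{res}Y\to M_{n-1}$ that vanishes on $\operatorname{res}K$. Since $\operatorname{ind}Y$ is $\Delta$-filtered, (T2) shows that every map $\operatorname{res}Y\to M_{n-1}$ is of the form $Fh$. As $\operatorname{res}Y$ is $\Delta$-filtered, the inductive hypothesis gives $K=0$. ∎

**Corollary 4.** *If $\mu\preceq\lambda$ in $\Lambda_n$, then $\Delta(\mu)$ embeds in $\Delta(\lambda)$.*

*Proof.* For every $\nu\in\Lambda_n$, the space $\operatorname{Hom}(\Delta(\nu),M_n)$ is one-dimensional by Proposition 2. Its nonzero elements are therefore injective by Proposition 3.

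By (W1) and (W2), it suffices to treat the case $\ell(\mu)=\ell(\lambda)+1$. Then (Q6) gives a nonzero map $\Delta(\mu)\to\Delta(\lambda)$. Its composite with $\Delta(\lambda)\hookrightarrow M_n$ is nonzero, and hence injective. ∎

## 5. The remaining multiplicities

**Proposition 5.** *Let $\Bbbk$ be any field of characteristic zero, and let $\mu\preceq\lambda$ in $\Lambda_n$. Then $\operatorname{Hom}(\Delta(\mu),T(\lambda))$ is one-dimensional, spanned by an injection with image in $\Delta(\lambda)$.*

*Proof.* The Weyl modules commute with field extension. So do the $T(\lambda)$: the absolutely simple module $L(\lambda)$ occurs once in $T(\lambda)$, so the local algebra $\operatorname{End}T(\lambda)$ has residue field $\Bbbk$. The assertion is therefore unaffected by field extension, and we may assume $q\in\Bbbk$.

Corollary 4 provides an injection $\Delta(\mu)\hookrightarrow\Delta(\lambda)\subset T(\lambda)$. It remains to show that $t(\lambda,\mu)\le1$.

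*Case 1: $\lambda$ is a wall.* Its linkage class is a chain. By Corollary 4 and (D), the radical of each Weyl module in this class is either zero or the next Weyl module in the chain. So every nonzero submodule of such a Weyl module is again a Weyl module. Intersecting with a Weyl filtration, we see that every submodule of $T(\bar\lambda)$ is $\Delta$-filtered.

In particular, $N=O_{\preceq\lambda}(T(\bar\lambda))$ is $\Delta$-filtered. By (Q3) and Proposition 2, it is also filtered by the $\nabla(\nu)$ with $\nu\preceq\lambda$, each occurring once. Thus $N$ is tilting, and it has $T(\lambda)$ as a summand by (Q5). Hence $t(\lambda,\mu)\le1$.

*Case 2: $\lambda$ is regular.* Let $\sigma$ be a neighbour of $\lambda$ with $|\sigma|>|\lambda|$. Since $r(\sigma,\lambda)\ge1$, Lemma 1 gives
$$t(\lambda,\mu)\le t(\sigma,\mu-1)+t(\sigma,\mu+1).$$
As $\mu$ is regular, at most one term on the right is nonzero, by (W3). So the bound $t(\sigma,\cdot)\le1$ implies the bound $t(\lambda,\cdot)\le1$. After finitely many such steps away from $0$ we reach a wall, where Case 1 applies. ∎

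## 6. Proof of the theorem

Write $T=T(\bar\lambda)$.

**Proof of (a).** The multiplicity is zero unless $\mu\preceq\lambda$, by (Q4). If $\mu\preceq\lambda$, the injection in Proposition 5 spans a graded vector space, so it is homogeneous. Its image lies in $\Delta(\lambda)$, so its degree is $\ell(\mu)-\ell(\lambda)$ by (D). By (Q2),
$$(T(\lambda):\nabla(\mu))_v=v^{\ell(\mu)-\ell(\lambda)}.\tag{4}$$
Dualising gives (a).

**Proof of (b).** By (Q2) and (Q4), the embedding $\Delta(\lambda)\langle\ell(\lambda)\rangle\hookrightarrow T$ extends to a degree-zero map
$$g:T(\lambda)\langle\ell(\lambda)\rangle\to T.$$
Every simple submodule of $T(\lambda)$ is the image of a Weyl module, so it lies in $\Delta(\lambda)$ by Proposition 5. Hence $g$ is injective.

The image of $g$ lies in $O_{\preceq\lambda}(T)$. By (4) and (Q3), the modules $T(\lambda)$ and $O_{\preceq\lambda}(T)$ have the same ungraded $\nabla$-factors, and so the same dimension. This proves (b).

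**Proof of (c).** We first embed $P(\lambda)$ in $T$ for arbitrary $\lambda$. Put
$$\pi=\{\mu:\mu\not\succeq\lambda\},\qquad S=O_\pi(T),\qquad Q=T/S.$$
By (Q3) and (4), $S$ is $\nabla$-filtered, and $Q$ has the factors $\nabla(\mu)\langle\ell(\mu)\rangle$ with $\mu\succeq\lambda$, once each. Thus $\dim Q=\dim I(\lambda)$, by (Q1) and (D).

Suppose that $L(\mu)$ is a submodule of $Q$, ignoring gradings. Then $\mu\succeq\lambda$ by (Q2). Since $\operatorname{Ext}^1(\Delta(\mu),S)=0$, the map $\Delta(\mu)\twoheadrightarrow L(\mu)\subset Q$ lifts to $T$. The lift is injective by Proposition 5, so it embeds $\operatorname{rad}\Delta(\mu)$ in $S$. If $\mu\succ\lambda$, then this radical has $L(\lambda)$ as a composition factor by (D), whereas $S$ does not. Therefore $\mu=\lambda$.

By (Q2), $\operatorname{Hom}(\Delta(\lambda),Q)$ is one-dimensional and lies in degree $\ell(\lambda)$. So $\operatorname{soc}Q\cong L(\lambda)\langle\ell(\lambda)\rangle$. Hence $Q$ embeds in $I(\lambda)\langle\ell(\lambda)\rangle$, and the embedding is an isomorphism because the dimensions agree. Dualising $0\to S\to T\to Q\to0$ gives
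$$0\to P(\lambda)\langle-\ell(\lambda)\rangle\to T\to C\to0.\tag{5}$$
Here $C$ has one factor $\Delta(\mu)\langle-\ell(\mu)\rangle$ for each $\mu\in\Lambda_n$ that is linked to $\lambda$ and satisfies $\mu\not\succeq\lambda$.

Now take $\lambda=\alpha$. A linked weight $\mu\in\Lambda_n$ satisfies $\mu\not\succeq\alpha$ exactly when it is a second minimal weight $\alpha'$. So $C=0$ if there is no such weight, and $C=\Delta(\alpha')\langle-d\rangle$ otherwise.

In the second case, (5) does not split, because $T$ is indecomposable. Applying $\operatorname{Hom}(\Delta(\alpha'),-)$ to (5) gives the exact sequence
$$\Bbbk=\operatorname{End}\Delta(\alpha')\longrightarrow\operatorname{Ext}^1(\Delta(\alpha'),P(\alpha))\longrightarrow\operatorname{Ext}^1(\Delta(\alpha'),T)=0 .$$
The middle term is therefore one-dimensional, and the non-split extension is unique up to isomorphism. ∎

*Remark.* The socle formula on which [HMP] rests now follows as well. By Proposition 5, $L(\mu)$ embeds in $T$ exactly when $\mu$ is linked to $\lambda$ and $\Delta(\mu)$ is simple, that is, when $\mu$ is minimal in the class. It then occurs once in the socle and lies in the unique copy of $\Delta(\bar\lambda)$ in $T$. Since $P(\lambda)$ contains a copy of $\Delta(\bar\lambda)$, sequence (5) gives
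$$\operatorname{soc}P(\lambda)\cong\bigoplus_\alpha L(\alpha)\langle\ell(\alpha)+\ell(\lambda)\rangle,$$
where $\alpha$ runs over the minimal weights in $\Lambda_n$ linked to $\lambda$.
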